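\documentclass[11pt]{article}
\usepackage{fullpage,parskip,amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{noitemsep,leftmargin=*}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Int}{\operatorname{int}}

\title{A Simpler Algorithm for Finding Odd Holes and\\
Recognizing Perfect Graphs in $O(n^7)$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{odd hole} of an $n$-vertex $m$-edge graph $G$ is a chordless
cycle whose length is odd and at least five. By the Strong Perfect
Graph Theorem, $G$ is perfect exactly when neither $G$ nor its
complement has one. Chiu, Lai, and Lu show in 2022 how to find an odd
hole in $O(mn^5)$ time, and thus how to recognize perfect graphs in
$O(n^7)$ time. Their proof relies on a three-in-a-tree algorithm and on
a series of theorems about rerouting shortest odd holes. We obtain the
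same bounds by a short argument that needs neither. Our algorithm
consists of enumeration and breadth-first search, and its correctness
is proved from first principles. The main new observation is that one
vertex of the hole can do the cleaning for which the earlier algorithms
guess an edge.
\end{abstract}

\section{Introduction}
\label{sec:1}

Let $G$ be a simple undirected graph with $n$ vertices and $m\geq1$
edges. A \emph{hole} is an induced cycle on four or more vertices. A
path or cycle is \emph{odd} or \emph{even} according to its number of
edges. We call $G$ \emph{perfect} if the chromatic number and the
clique number agree on all of its induced subgraphs. The Strong Perfect
Graph Theorem of Chudnovsky, Robertson, Seymour, and Thomas~\cite{CRST}
states that $G$ is perfect if and only if neither $G$ nor its
complement has an odd hole.

Chudnovsky, Cornu\'ejols, Liu, Seymour, and
Vu\v{s}kovi\'c~\cite{CCLSV} recognize perfect graphs in $O(n^9)$ time.
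Chudnovsky, Scott, Seymour, and Spirkl~\cite{CSSS} detect odd holes
within the same bound, which Lai, Lu, and Thorup~\cite{LLT} lower to
$O(n^8)$. The best bounds that we know for the two problems are those
in the main theorem of Chiu, Lai, and Lu~\cite[Theorem~1]{CLL}. We give
a simpler proof of that theorem.

\begin{theorem}
\label{thm:1}
Given a graph $G$ with $n$ vertices and $m$ edges, one can
\begin{enumerate}[label=(\arabic*)]
\item report an odd hole of $G$, or conclude that there is none, in
  $O(mn^5)$ time, and
\item decide in $O(n^7)$ time whether $G$ is perfect.
\end{enumerate}
\end{theorem}

Our proof of (1) invokes no earlier result. The Strong Perfect Graph
Theorem is used only to pass from (1) to (2).

\subsection{Technical overview and related work}
\label{sec:1.1}

The algorithms of~\cite{CSSS,LLT,CLL} share one plan, which we keep.
First dispose of two configurations that force odd holes, called jewels
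and pyramids. Then consider a shortest odd hole $C$, delete its
``major'' vertices, and recover $C$ from shortest paths. The major
vertices are located, as in~\cite{CSSS}, through a longest ``gap''
between two neighbors of a major vertex $x$ on $C$. We simplify each of
the three stages.

{\bf Pyramids without three-in-a-tree\quad} Chiu et al.\ handle
pyramids by the algorithm of~\cite{LLT}, which rests on the structure
theory of the three-in-a-tree problem~\cite{CS} and on dynamic graph
algorithms. The elementary pyramid algorithm of~\cite[\S2]{CCLSV} takes
$O(n^9)$ time. We reuse its exchange argument at the midpoint of a leg
(see also~\cite[\S2]{Long}), but reconstruct only two legs of equal
parity, since they already form an odd hole. This takes $O(mn^5)$ time
(Lemma~\ref{lem:2.2}).

{\bf Cleaning with a vertex instead of an edge\quad} The earlier
algorithms guess an edge of $C$ that dominates the major vertices
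nonadjacent to $x$. They then save time by distinguishing six cases,
according to the position of this edge and the length of the gap, and
they treat ``heavy-cleanable'' holes by a further subroutine. We show
that a single neighbor of $x$ outside the gap is enough
(Lemma~\ref{lem:2.6}). One two-step procedure then replaces the six
cases and the further subroutine. The proof combines the $5$-hole
argument of~\cite[3.4]{CSSS} with a new extremal choice. It uses two
known parity facts, \cite[7.6]{CCLSV} and~\cite[3.3]{CSSS}, which we
prove as Lemmas~\ref{lem:2.7} and~\ref{lem:2.8}. For the first, a walk
around $C$ replaces the inclusion--exclusion of~\cite{CLL}. For the
second, we streamline an argument in~\cite[Proof of Lemma~2.9]{CLL}.

{\bf Recovering the hole without rerouting\quad} Chiu et al.\ import
three theorems~\cite[4.1--4.3]{Short}, descended
from~\cite[4.1]{CCLSV}: a clean $C$ has no shortcut, rerouting it along
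a shortest path yields a hole, and the new hole is again clean. We
break ties lexicographically, as Cook and Seymour~\cite{Cook} do for
long even holes. The hole then never changes, and one statement about
shortcuts suffices (Lemma~\ref{lem:2.5}). Its proof begins like those
in~\cite[4.1]{Short} and~\cite[\S3]{Long}, but their nearly antipodal
cases do not arise.

\subsection{Preliminaries and roadmap}
\label{sec:1.2}

We write $\|P\|$ for the length of a path or cycle $P$, and call $P$ a
\emph{$k$-path} or \emph{$k$-hole} when it is a path or hole of length
$k$. For a path $P$, let $\Int(P)$ be its set of interior vertices and
$P[u,v]$ its subpath between $u$ and $v$. Let $N(v)$ be the
neighborhood of $v$ in $G$, and let $N(v,H)=N(v)\cap V(H)$. For a
vertex, vertex set, or subgraph $X$, the set $N[X]$ comprises the
vertices of $X$ and all their neighbors. Two sets or subgraphs are
\emph{anticomplete} if they are disjoint and no edge joins them. An
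\emph{arc} of a hole $C$ is a path of $C$, and $d_C$ denotes distance
in $C$.

Give the $i$-th vertex of $G$ the weight $2^n+2^{i-1}$, and weigh a
subgraph by summing over its vertices. Distinct vertex sets have
distinct weights, and a set with fewer vertices is always
\emph{lighter}. For $F\subseteq V(G)$, an \emph{$F$-path} is a path
with interior in $F$. A lightest $F$-path between $u$ and $v$ is
induced and therefore unique. We denote it by $P_F(u,v)$. A
\emph{$(u,v,F)$-route} is an induced $F$-path between $u$ and $v$ of
the form
\[
P_F(u,r)\cup P_F(r,v),
\]
and $r$ is a \emph{pivot} of the route. We allow $u=v$. A pivot
determines its route, so there are at most $n$ routes for given
$(u,v,F)$. Our only data structure is the following one, which is close
to that in~\cite[Proof of Lemma~2.4]{CLL}.

\begin{lemma}
\label{lem:1.1}
Given $(u,v,F)$, it takes $O(n^2)$ time to list the $(u,v,F)$-routes
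$Q$ by pivot, each with $\|Q\|$ and $N[Q]$. Afterwards, it takes $O(n)$
time to identify the routes disjoint from a given $X\subseteq V(G)$.
\end{lemma}

\begin{proof}
For $r\neq u$, the path $P_F(u,r)$ extends the lightest of the paths
$P_F(u,r')$ with $r'\in N(r)\cap(F\cup\{u\})$. These paths thus form a
tree, which we grow by breadth-first search, ranking the paths of each
level by a radix sort of their $n$-bit incidence vectors. With each $r$
we store $N[P_F(u,r)]$, obtained from the set stored at its parent.
All this costs $O(n)$ per vertex. Build the same tree for $v$.

A vertex $r\in F\cup\{u,v\}$ lying in both trees is a pivot if and only
if $P_F(u,r)-r$ and $P_F(v,r)-r$ are anticomplete. The stored sets let
us test this and form $N[Q]$ in $O(n)$ time. Given $X$, one pass down
each tree marks the vertices whose paths to the root meet $X$.
\end{proof}

We prove Theorem~\ref{thm:1} in Section~\ref{sec:2} and close with some
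remarks in Section~\ref{sec:3}.

\section{Recognizing perfect graphs via finding odd holes}
\label{sec:2}

A \emph{jewel} consists of an induced $3$-path $uyzv$, a common
neighbor $x$ of $u$ and $v$, and a $uv$-path whose interior is
anticomplete to $\{x,y,z\}$. A \emph{pyramid} is an induced subgraph
formed by a triangle $b_1b_2b_3$, called its \emph{base}, a fourth
vertex $a$, called its \emph{apex}, and three $ab_i$-paths $P_i$,
called its \emph{legs}. The legs are disjoint except for $a$, at most
one of them has length one, and there are no edges besides those of the
legs and the base.

Each of the next three lemmas provides a procedure that runs on any
graph $G$ and outputs either an odd hole of $G$ or nothing. In the
former case the procedure \emph{succeeds}.

\begin{lemma}
\label{lem:2.1}
There is an $O(mn^5)$-time procedure that succeeds if $G$ has a
$5$-hole or a jewel.
\end{lemma}

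\begin{lemma}
\label{lem:2.2}
There is an $O(mn^5)$-time procedure that succeeds if $G$ has a
pyramid.
\end{lemma}

\begin{lemma}
\label{lem:2.3}
There is an $O(mn^5)$-time procedure that succeeds if $G$ has an odd
hole but no $5$-hole, jewel, or pyramid.
\end{lemma}

We derive the theorem from these lemmas, and then prove them in
\S\ref{sec:2.1}, \S\ref{sec:2.2}, and \S\ref{sec:2.3}.

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Run the three procedures. One of them succeeds if and only if $G$ has
an odd hole, which gives (1). Applying (1) to $G$ and to its complement
gives (2) by the Strong Perfect Graph Theorem.
\end{proof}

\subsection{Proving Lemma~\ref{lem:2.1}}
\label{sec:2.1}

\begin{proof}[Proof of Lemma~\ref{lem:2.1}]
(This test is standard; cf.~\cite[2.1]{Short}.) Try the $O(mn^3)$
choices of an induced $3$-path $uyzv$ and a vertex $x\in N(u)\cap
N(v)$. If the five vertices induce a hole, output it. Otherwise, search
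in $O(n^2)$ time for a shortest $uv$-path whose interior avoids
$N[\{x,y,z\}]$. Such a path forms a hole with $uxv$ and a hole with
$uyzv$. Output the odd one.
\end{proof}

\subsection{Proving Lemma~\ref{lem:2.2}}
\label{sec:2.2}

\begin{lemma}
\label{lem:2.4}
Let $H$ be a hole, and let $Z$ be an induced path of $G-V(H)$ with ends
$z\neq z'$ and with interior anticomplete to $H$. Suppose that $N(z,H)$
is an edge $f$, and that $N(z',H)$ is nonempty, disjoint from $f$, and
not an edge. Then $V(H)\cup V(Z)$ contains a pyramid, which omits a
vertex of $H$ if $|N(z',H)|\geq2$.
\end{lemma}

\begin{proof}
From each end of $f$, walk along $H$ away from $f$ until reaching a
neighbor of $z'$. If the walks stop at the same vertex, that vertex is
the apex of a pyramid with base $f\cup\{z\}$. Otherwise they stop at
nonadjacent vertices, and discarding the vertices between these two
leaves a pyramid with apex $z'$.
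\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:2.2}]
Try the $O(mn^2)$ choices of a labeled triangle $B=\{b_1,b_2,b_3\}$ and
a vertex $a\notin B$. For $i\in\{1,2\}$, let $B_i=B\setminus\{b_i\}$
and
\[
F_i=V(G)\setminus N[B_i\cup\{a\}],\qquad
S_i=\begin{cases}
\{b_i\}&\text{if $ab_i\in E(G)$},\\
N(a)\setminus N[B_i]&\text{otherwise}.
\end{cases}
\]
An \emph{$i$-candidate} with \emph{start} $s\in S_i$ is an
$(s,b_i,F_i)$-route. List all candidates in $O(n^3)$ time by
Lemma~\ref{lem:1.1}. Then perform the following steps for each vertex
$r$, each $s'\in S_2$, and each parity.
\begin{enumerate}[label=(\arabic*)]
\item Among the $1$-candidates of that parity with pivot $r$ and with
  start outside $N[s']$, select a shortest one $Q_1$, if there is any.
\item Look for a $2$-candidate $Q_2$ of that parity with start $s'$
  that is disjoint from $N[Q_1]\setminus\{b_2\}$. If there is one,
  output the subgraph induced by $a$, $Q_1$, and $Q_2$.
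\end{enumerate}
Step (1) inspects at most $n$ candidates and step (2) is one query of
Lemma~\ref{lem:1.1}. Hence each $(B,a)$ costs $O(n^3)$ time, and the
total is $O(mn^5)$. In any output, $Q_1$ and $Q_2$ are disjoint and
joined only by $b_1b_2$, and the neighbors of $a$ are the two
nonadjacent starts. So the output is a hole of odd length
$\|Q_1\|+\|Q_2\|+3$.

Now let $K$ be the lightest pyramid of $G$, labeled so that its legs
$P_1$ and $P_2$ have equal parity, and let $(B,a)$ be its base and
apex. Fix $i\in\{1,2\}$. Write $P_i-a=p_1\cdots p_k$ with $p_k=b_i$,
and put
\[
h=\lceil k/2\rceil,\qquad s_i=p_1,\qquad r_i=p_h.
\]
Note that $s_i\in S_i$ and $h-1\leq k-h\leq h$. Let $H$ be the hole
induced by the other two legs. Every pyramid has at least $|V(H)|+k$
vertices. If $k\geq3$, then $1<h<k$ and so $p_h\notin N[H]$.

\emph{Claim 1}: Suppose that $k\geq3$. Let $Q$ be a path of length
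$t\leq h-1$ from $p_h$ to a vertex $q\notin N[B_i]$, with $V(Q)\cap
N[H]=\{q\}$. Then one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $N(q,H)$ is an edge containing $a$;
\item $N(q,H)$ is an edge and $t\geq k-h$;
\item $N(q,H)$ is a single vertex, $t=h-1$, and $qb_i\notin E(G)$.
\end{enumerate}

The predecessor of $q$ on $Q$ is outside $N[H]$, so $q\notin V(H)$.
Suppose first that $N(q,H)$ is an edge not containing $a$. Take an
induced $qp_1$-path $Z$ within $V(Q)\cup\{p_1,\ldots,p_h\}$. It has at
most $h+t$ vertices, and at least $k$ by Lemma~\ref{lem:2.4}. Thus (b)
holds. Suppose next that $N(q,H)$ is not an edge. Take an induced
$b_iq$-path $Z$ within $V(Q)\cup\{p_h,\ldots,p_k\}$. It has at most
$k-h+1+t\leq k$ vertices. By Lemma~\ref{lem:2.4}, it has exactly
$k\geq3$ vertices and $|N(q,H)|=1$. Thus (c) holds, and Claim~1 is
proved.

\emph{Claim 2}: If $k\geq3$, then the interior of each of the following
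paths is anticomplete to $H$: any $F_i$-path from $p_h$ of length at
most $h-1$, and the path $P_{F_i}(p_h,b_i)$.

Otherwise, apply Claim~1 to the subpath from $p_h$ to the first
interior vertex $q$ in $N[H]$. As $q\in F_i$, outcome (a) fails. For a
path of the first kind, $t\leq h-2$ rules out (b) and (c). The path
$P_{F_i}(p_h,b_i)$ has length at most $k-h\leq h$. Hence $t<k-h$, and
$t=h-1$ forces $qb_i\in E(G)$. Again (b) and (c) fail, and Claim~2 is
proved.

\emph{Claim 3}: $P_i-a$ is an $i$-candidate with start $s_i$ and pivot
$r_i$.

This is clear for $k\leq2$. For $k\geq3$, Claim~2 shows that the
vertices of $P_{F_i}(p_1,p_h)\cup P_{F_i}(p_h,b_i)$ contain an induced
$p_1b_i$-path that forms a pyramid with $H$. This pyramid is lighter
than $K$ unless the two paths are $P_i[p_1,p_h]$ and $P_i[p_h,b_i]$.
Claim~3 follows.

Finally, take $i=1$ and consider the round with $r=r_1$, $s'=s_2$, and
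the parity of $P_1-a$. By Claim~3 and $s_1\notin N[s_2]$, step (1)
selects some $Q_1$ with $\|Q_1\|\leq\|P_1-a\|$. Let $s$ be its start.
It suffices to show that $P_2-a$, which is a $2$-candidate by Claim~3,
avoids $N[Q_1]\setminus\{b_2\}$.

If $k\leq2$, then the pivot $r_1$ is adjacent to $a$, so $s=r_1$ and
$Q_1=P_1-a$, and we are done. Let $k\geq3$. Claim~3 gives
$Q_1[r_1,b_1]=P_1[r_1,b_1]$. Hence $Q_1[r_1,s]$ has length at most
$h-1$, and its interior is anticomplete to $H$ by Claim~2. By Claim~1,
$N(s,H)$ is a vertex or an edge. It contains $a$ but not $s_2$, so $s$
is anticomplete to $P_2-a$ as well. Therefore step (2) succeeds.
\end{proof}

\subsection{Proving Lemma~\ref{lem:2.3}}
\label{sec:2.3}

Throughout this subsection, $G$ has no $5$-hole, jewel, or pyramid, $C$
is its lightest odd hole, and $L=\|C\|\geq7$. In particular, every hole
shorter than $C$ is even. All arcs are arcs of $C$. A vertex $x$ is
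\emph{major} if no arc of length two contains $N(x,C)$. Let $M$ be the
set of major vertices, which is disjoint from $C$. A \emph{gap} of
$x\in M$ is an arc of length at least two whose ends are adjacent to
$x$ and whose interior vertices are not. The other arc between these
ends contains $N(x,C)$. So a gap has length at most $L-3$ and forms
with $x$ a hole shorter than $C$. Thus every gap is even.

\begin{lemma}
\label{lem:2.5}
If $A$ is a $uv$-arc with $\|A\|\leq L-3$ and $\Int(A)\subseteq
F\subseteq V(G)\setminus M$, then $A$ is a $(u,v,F)$-route.
\end{lemma}

\begin{lemma}
\label{lem:2.6}
If $D$ is a gap of $x\in M$ with ends $d_1$ and $d_2$, then $x$ has a
neighbor $v\in V(C)\setminus V(D)$ such that
\[
M\subseteq N[\{x,v\}]\cup(N(d_1)\cap N(d_2)).
\]
\end{lemma}

We deduce Lemma~\ref{lem:2.3} from these two lemmas, whose proofs
follow in \S\ref{sec:2.3.1} and \S\ref{sec:2.3.2}.

\begin{proof}[Proof of Lemma~\ref{lem:2.3}]
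For each pair of nonadjacent vertices $d_1\neq d_2$, write
\[
F(X)=V(G)\setminus\bigl(N[X]\cup(N(d_1)\cap N(d_2))\bigr)
\]
and perform two steps.
\begin{enumerate}[label=(\arabic*)]
\item List the induced $3$-paths between $d_1$ and $d_2$ and, for each
  edge $xv$ of $G$, the $(d_1,d_2,F(\{x,v\}))$-routes.
\item For each listed path $D$, compute the
  $(d_1,d_2,F(\Int(D)))$-routes. If one of them, $R$, differs from $D$
  in parity, output $D\cup R$.
\end{enumerate}
Each pair yields $O(mn)$ paths $D$, so the total time is $O(mn^5)$ by
Lemma~\ref{lem:1.1}. Any output is an odd hole, because $D$ and $R$ are
induced paths with the same nonadjacent ends and anticomplete
interiors.

We claim that step (1) lists some arc $D$ with $3\leq\|D\|\leq L-3$ and
$F(\Int(D))\cap M=\varnothing$. If no gap is longer than two, then
every major vertex is adjacent to an end of every edge of $C$, and any
arc of length three will do. Otherwise, let $D$ be a longest gap over
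all major vertices, say a gap of $x$ with ends $d_1$ and $d_2$. Then
$4\leq\|D\|\leq L-3$. For the vertex $v$ of Lemma~\ref{lem:2.6}, we
have $\Int(D)\subseteq F(\{x,v\})\subseteq V(G)\setminus M$, so $D$ is
listed by Lemma~\ref{lem:2.5}. A major vertex with no neighbor in
$\Int(D)$ has a gap containing $D$. That gap equals $D$, so the vertex
lies in $N(d_1)\cap N(d_2)$. This proves the claim.

The other arc $R$ between the ends of $D$ also satisfies
$3\leq\|R\|\leq L-3$, and its interior lies in $F(\Int(D))$. By
Lemma~\ref{lem:2.5}, $R$ is among the routes of step (2), which
therefore succeeds.
\end{proof}

\subsubsection{Proving Lemma~\ref{lem:2.5}}
\label{sec:2.3.1}

A \emph{shortcut} is a path $P$ of $G-M$ with ends $u,v\in V(C)$ that
is lighter than the shorter $uv$-arc and satisfies
$\|P\|+d_C(u,v)\leq L-3$.

\begin{proof}[Proof of Lemma~\ref{lem:2.5}]
As $L-3$ is even, the given arc splits into two arcs of length at most
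$(L-3)/2$. A lighter $F$-path between the ends of either one would be a
shortcut. It therefore suffices to show that there is no shortcut.

Suppose that $P=p_0\cdots p_k$ is a shortcut with $k$ minimum. Then $P$
is induced. Let $A_0$ be the shorter $p_0p_k$-arc and $d=\|A_0\|$, so
that $2\leq k\leq d$ and $k+d\leq L-3$. Since $k-1\leq(L-5)/2$ and all
distances in $C$ are at most $(L-1)/2$, the choice of $k$ yields the
following.
\begin{enumerate}[label=($*$)]
\item A path of $G-M$ with both ends on $C$ and length less than $k$ is
  at least as heavy, and hence at least as long, as the shorter arc
  between its ends.
\end{enumerate}
No interior vertex of $P$ lies on $C$, for otherwise ($*$), applied on
both sides of that vertex, gives a $p_0p_k$-arc no heavier than $P$. If
$k=2$, then $p_1\notin M$ implies $d=2$, and substituting $p_1$ for the
middle vertex of $A_0$ gives a lighter odd hole. So $k\geq3$ and
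$L\geq9$.

\emph{Step 1: An even hole through $\Int(P)$.} Let $w\in N(p_i,C)$ with
$2\leq i\leq k-2$. By ($*$), $d_C(p_0,w)\leq i+1$ and $d_C(w,p_k)\leq
k-i+1$. Both bounds are less than $d$. If $w$ were on the longer
$p_0p_k$-arc, both distances would thus be attained along that arc,
giving $L-d\leq k+2$. This is false, so $w\in\Int(A_0)$.

Neither $p_1$ nor $p_{k-1}$ is major. We can therefore extend $A_0$ by
at most two edges at each end to an arc $A=c_0\cdots c_\ell$ with
\[
c_0\in N(p_1,C)\subseteq\{c_0,c_1,c_2\},\qquad
c_\ell\in N(p_{k-1},C)\subseteq\{c_{\ell-2},c_{\ell-1},c_\ell\}.
\]
From now on, let the ends of $P$ be $p_0=c_0$ and $p_k=c_\ell$. The arc
$C-\Int(A)$ has length at least $L-d-4\geq2$, and it forms a hole $H$
with $P$. Since $\Int(P)$ is lighter than $\Int(A)$, the hole $H$ is
lighter than $C$ and hence even. Thus $\ell-k$ is odd, and
$\ell\geq k+1$.

Every hole within $V(P)\cup V(A)$ is shorter than $C$, and so is even.
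Indeed, if $A=A_0$, the cycle $P\cup A$ has length at most $L-3$.
Otherwise it has a chord, and its length, being odd and at most $L+1$,
is at most $L$.

\emph{Step 2: The edges between $P$ and $A$.} Let $p_ic_j$ be an edge
with $2\leq i\leq k-2$. Since $c_j\in\Int(A_0)$, both $j$ and $\ell-j$
are at most $d+1$. The arcs from $c_j$ to $c_0$ and to $c_\ell$ that
are not contained in $A$ thus have length at least $L-d-1>k$. So ($*$)
gives $j\leq i+1$ and $\ell-j\leq k-i+1$, whence $j\in\{i,i+1\}$. Put
\[
t_i=i\quad(0\leq i\leq k-2),\qquad t_{k-1}=\ell-2,\qquad t_k=\ell-1.
\]
This sequence is strictly increasing, and $t_i\equiv i\pmod2$. For each
$i$ with $0\leq i\leq k$, the neighbors of $p_i$ in $\Int(A)$ lie in
$\{c_{t_i},c_{t_i+1}\}$.

\emph{Step 3: The contradiction.} Choose $i<j$ with $j-i$ minimum such
that $t_i+1<t_j$, the vertex $z=c_{t_i+1}$ is adjacent to $p_i$, and
the vertex $z'=c_{t_j}$ is adjacent to $p_j$. The pair $(0,k)$ shows
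that such a choice exists. Let $Z=A[z,z']$. By Step~2 and the
minimality of $j-i$, there are at most two further edges between $Z$
and $H$, each possible only when $j\geq i+2$:
\[
zp_{i+1},\text{ with }t_{i+1}=t_i+1,\qquad\text{and}\qquad
z'p_{j-1},\text{ with }t_{j-1}+1=t_j.
\]
The cycle formed by $Z$ and $P[p_i,p_j]$ has the odd length
$(j-i)+(t_j-t_i)+1\geq5$.
\begin{itemize}
\item If neither edge is present, this cycle is an odd hole, contrary
  to Step~1.
\item If exactly one is present, $H$ and $Z$ yield a pyramid by
  Lemma~\ref{lem:2.4}.
\item If both are present and $j\geq i+3$, then $Z$ and
  $P[p_{i+1},p_{j-1}]$ form an odd hole, contrary to Step~1.
\item If both are present and $j=i+2$, then $Z$ is an edge. The path
  $p_izz'p_j$, the vertex $p_{i+1}$, and the path $H-p_{i+1}$ form a
  jewel.
\end{itemize}
Each case is impossible, so there is no shortcut.
\end{proof}

\subsubsection{Proving Lemma~\ref{lem:2.6}}
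\label{sec:2.3.2}

For $S\subseteq M$, let $\Gamma(S)$ be the set of vertices of $C$
adjacent to every member of $S$. A set is \emph{stable} if its members
are pairwise nonadjacent. A \emph{link} of two nonadjacent major
vertices $x$ and $y$ is an arc, possibly a single vertex, that is the
interior of an induced $xy$-path.

\begin{lemma}
\label{lem:2.7}
If $S\subseteq M$ is stable, then every component of $C-\Gamma(S)$ is
an even arc.
\end{lemma}

\begin{lemma}
\label{lem:2.8}
Every link of two nonadjacent major vertices is even.
\end{lemma}

We reduce Lemma~\ref{lem:2.6} to Lemma~\ref{lem:2.7}, reduce that to
Lemma~\ref{lem:2.8}, and prove Lemma~\ref{lem:2.8} last.

\begin{proof}[Proof of Lemma~\ref{lem:2.6}]
Choose a stable set $S$ with $x\in S\subseteq M$ so that the component
$J$ of $C-\Gamma(S)$ containing $\Int(D)$ is as large as possible. By
Lemma~\ref{lem:2.7}, $J$ is an even arc. As $C$ is odd, the two
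vertices $v,v'\in\Gamma(S)$ just beyond the ends of $J$ are distinct,
and each has exactly one neighbor in $J$. We claim that every $z\in
M\setminus N[x]$ is adjacent to both.

Suppose that $z$ is not adjacent to $v$, say. The set $S'=(S\setminus
N(z))\cup\{z\}$ is stable and contains $x$, and $v\notin\Gamma(S')$. By
the choice of $S$, some vertex of $J$ lies in $\Gamma(S')$. Let $u$ be
any such vertex. It is nonadjacent to some $y\in S$. Then $y\notin S'$,
so $yz$ is an edge. Since $xuzyvx$ is not a $5$-hole, $u$ is adjacent
to $v$. Hence $u$ is the end of $J$ next to $v$, and it is the only
vertex of $J$ in $\Gamma(S')$.

As $u$ is adjacent to $x$, it is not in $\Int(D)$. So $J$ has more than
one vertex, and $u$ is not adjacent to $v'$. Since $xuzyv'x$ is not a
$5$-hole, $z$ is adjacent to $v'$, and thus $v'\in\Gamma(S')$. Now the
odd arc $J-u$ is a component of $C-\Gamma(S')$, contrary to
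Lemma~\ref{lem:2.7}. The claim follows.

Both $v$ and $v'$ are neighbors of $x$. If one of them is outside $D$,
it is the required vertex. Otherwise $\{v,v'\}=\{d_1,d_2\}$, and any
neighbor of $x$ in $C-V(D)$ will do. There is such a neighbor, since
the odd arc $C-\Int(D)$ is not a gap.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:2.7}]
Call the interior of a gap of a member of $S$ an \emph{interval}. The
intervals are even arcs, and the inclusion-maximal ones cover exactly
the vertices of $C-\Gamma(S)$. Orient $C$, and mark the first vertex of
each maximal interval.

Let $I$ be a maximal interval, arising from $x\in S$, with first vertex
$f$. Suppose that the vertex $u$ following $I$ is not in $\Gamma(S)$. A
maximal interval containing $u$ does not contain $I$, so it begins
after $f$ and no later than $u$. Hence the next marked vertex $f'$
after $f$ comes no later than $u$. The maximal interval beginning at
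$f'$ is not contained in $I$, so it contains $u$ and arises from some
$y\in S\setminus\{x\}$. The arc from the predecessor of $f'$ to $u$ is
a link of $x$ and $y$, and is even by Lemma~\ref{lem:2.8}. So the arcs
from $f'$ to $u$ and from $f$ to $u$ are both odd, and the arc from $f$
to $f'$ is even.

If $\Gamma(S)$ were empty, the marked vertices would thus cut the odd
cycle $C$ into even arcs. Hence each component of $C-\Gamma(S)$ is an
arc. It begins at a marked vertex, continues by even steps from one
marked vertex to the next, and ends with an interval. So it is even.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:2.8}]
For $x\in M$, an \emph{$x$-edge} is an edge of $C$ with both ends
adjacent to $x$. The $x$-edges and the gaps of $x$ partition $E(C)$, so
the number of $x$-edges is odd. It follows that $|N(x,C)|\geq4$, since
otherwise $x$ and $C$ form a pyramid. Moreover, if $|N(x,C)|=4$, there
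is just one $x$-edge, since three would give a jewel.

Fix nonadjacent $x,y\in M$. We first establish two statements about
their links.

1. \emph{An odd link and an even link are disjoint and joined by an
edge.} If they meet, they share exactly one end, and their union is an
odd gap of $x$ or of $y$, which is impossible. If they are
anticomplete, they form an odd hole with $x$ and $y$. This hole has at
least $L$ vertices, so exactly two vertices of $C$ lie outside the two
links. Then $N(x,C)$ consists of these two vertices and one end of each
link. Each of those ends lies on its own $x$-edge, contradicting the
previous paragraph.

2. \emph{There is an even link.} A common neighbor of $x$ and $y$ on
$C$ is one, so suppose that there is none. Then each $x$-edge lies in
the interior of a gap of $y$, and some gap $D$ of $y$ contains an odd
number of $x$-edges. The part of $D$ between the first and last
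neighbors of $x$ consists of these edges and of gaps of $x$, so it is
odd. The two remaining parts of $D$ are links of odd total length, and
one of them is even.

Now suppose that $P$ is an odd link, and let $Q$ be an even link. By
Statement~1, $R=C-V(P\cup Q)$ is an odd arc. It contains at least two
neighbors of $x$ and at least two of $y$. A link within $\Int(R)$ would
be anticomplete to both $P$ and $Q$, contrary to Statement~1. So one of
$x$ and $y$ has no neighbor in $\Int(R)$, and is therefore adjacent to
both ends of $R$. Since $R$ is odd, it is not a gap, and thus
$\|R\|=1$. Each end of $R$ is then adjacent to both $x$ and $y$, and is
an even link. The end next to $Q$ is anticomplete to $P$, contrary to
Statement~1.
\end{proof}

\section{Concluding remarks}
\label{sec:3}

We have shown that the $O(mn^5)$ bound for finding odd holes, and with
it the $O(n^7)$ bound for recognizing perfect graphs, can be reached by
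breadth-first search and parity arguments alone. The hole that we
report need not be shortest, because the lightest pyramid need not
contain a shortest odd hole. The results of~\cite{CLL} on shortest odd
and even holes are accordingly not reproved here. It would be
interesting to know whether Lemma~\ref{lem:2.6}, which we used to
simplify the algorithm, can also be used to lower its running time.

\begin{thebibliography}{9}

\bibitem{CLL}
Y.-C. Chiu, K.-Y. Lai, and H.-I. Lu.
Improved algorithms for recognizing perfect graphs and finding shortest
odd and even holes. arXiv:2207.07613, 2022.

\bibitem{CCLSV}
M.~Chudnovsky, G.~Cornu\'ejols, X.~Liu, P.~Seymour, and
K.~Vu\v{s}kovi\'c.
Recognizing Berge graphs. \emph{Combinatorica}, 25:143--186, 2005.

\bibitem{CRST}
M.~Chudnovsky, N.~Robertson, P.~Seymour, and R.~Thomas.
The strong perfect graph theorem.
\emph{Annals of Mathematics}, 164:51--229, 2006.

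\bibitem{Long}
M.~Chudnovsky, A.~Scott, and P.~Seymour.
Detecting a long odd hole. \emph{Combinatorica}, 41, 2021.
arXiv:1904.12273.

\bibitem{Short}
M.~Chudnovsky, A.~Scott, and P.~Seymour.
Finding a shortest odd hole.
\emph{ACM Transactions on Algorithms}, 17, 2021. arXiv:2004.11874.

\bibitem{CSSS}
M.~Chudnovsky, A.~Scott, P.~Seymour, and S.~Spirkl.
Detecting an odd hole. \emph{Journal of the ACM}, 67(1), Article~5,
2020. arXiv:1903.00208.

\bibitem{CS}
M.~Chudnovsky and P.~Seymour.
The three-in-a-tree problem. \emph{Combinatorica}, 30:387--417, 2010.

\bibitem{Cook}
L.~Cook and P.~Seymour.
Detecting a long even hole.
\emph{European Journal of Combinatorics}, 104, 2022. arXiv:2009.05691.

\bibitem{LLT}
K.-Y. Lai, H.-I. Lu, and M.~Thorup.
Three-in-a-tree in near linear time. In \emph{Proceedings of the 52nd
Annual ACM Symposium on Theory of Computing}, 2020. arXiv:1909.07446.

\end{thebibliography}
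\end{document}
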